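\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{e}}}
\newcommand{\Fn}{\mathbb{F}_n^+}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ol}{\overline}

\begin{document}

\title[A short route to the C*-envelope]{A short route to the C*-envelope\\ of a multivariable dynamical system}
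\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Davidson--Roydor description of the
C*-envelope of the tensor algebra of a multivariable dynamical system.
For a surjective system the envelope is a groupoid C*-algebra and a crossed
product by an endomorphism, and in general it is a full corner of such an
algebra. For a compact system with at least two maps, it is simple exactly
when the system is minimal. The proof uses neither C*-correspondences, nor a
gauge invariant uniqueness theorem, nor any criterion for simplicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma_1,\dots,\sigma_n$ be proper continuous self-maps of a locally
compact Hausdorff space $X$. Davidson and Katsoulis \cite{DK} attached to this
system its tensor algebra $\A(X,\sigma)$. Extending work of Peters \cite{Pet}
on a single map, Davidson and Roydor \cite{DR} described the C*-envelope of this
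algebra in three steps. When the ranges of the maps cover $X$, it is the
C*-algebra of a groupoid built from backward orbits, and also a crossed product
$\fB\rtimes_\alpha\bN$. Otherwise it is a full corner of the envelope of a
larger system whose ranges do cover. When $X$ is compact and $n\ge2$, it is
simple if and only if the system is minimal. We prove all of these assertions,
as Theorems \ref{T:groupoid}, \ref{T:endo}, \ref{T:tail} and \ref{T:simple}.
The larger system proposed in \cite{DR} does not work, as Kakariadis and
Katsoulis discovered \cite{KaKa,KaKa2}. Like them, we use a tail shaped like a
tree; Remark~\ref{R:wrong} shows that a change is unavoidable.

The existing proofs rest on a good deal of general theory. In \cite{DR}, the
envelope is located by the theorem of Dritschel and McCullough \cite{DM}. The
groupoid is reached through the identification of the envelope with a
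Cuntz--Pimsner algebra \cite{MS,KK} and a theorem of Deaconu, Kumjian and Muhly
\cite{DKM}. The crossed product is recognized by gauge invariant uniqueness.
Simplicity comes from a classification of the invariant ideals of $\fB$ and a
theorem of Paschke \cite{Pa}, or alternatively from Schweizer's criterion
\cite{Sch}. The corrected corner theorem in \cite{KaKa} is an application of a
general theory of tails for C*-correspondences, which again uses gauge
invariant uniqueness.

None of this is needed. Section~\ref{S:prelim} contains a formula for the norm
of $\A(X,\sigma)$, and a lemma showing that any completely isometric
representation satisfying the Cuntz relation generates the envelope. Together
they replace every uniqueness theorem above. The groupoid C*-algebra is the
envelope because it is generated by such a representation. The universal
property of the crossed product can be checked directly. The corner theorem
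comes down to one identity. Finally, for a minimal system \emph{every} nonzero
representation of the envelope is completely isometric on $\A(X,\sigma)$, and so
is faithful. The only substantial outside tool is Arveson's extension theorem,
used along with the theorems of Stinespring and Meyer.

The two preliminary lemmas are versions of results in \cite[Chapter~2]{DK}, and
we prove them in full. For the first we use Popescu's Poisson kernel \cite{Pop}.
The argument for the second is familiar from the study of maximal
representations; see \cite{DK,DS,KR}. In particular, Dor-On and Salomon
\cite{DS} compute the envelope for a row-finite graph in this way, without a
uniqueness theorem. The covering system, the algebra $\fB$ and the
Stone--Weierstrass step in Theorem~\ref{T:groupoid} are from \cite{DR}. The use of
an aperiodic word in Section~\ref{S:simple} goes back to Cuntz \cite{C}. Our
contribution is the derivation of the whole description, simplicity included,
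from the two lemmas.

\section{Preliminaries}\label{S:prelim}

Let $\Fn$ be the set of words in the letters $1,\dots,n$, including the empty
word $\varnothing$. For $w=i_1\dots i_k$, put $|w|=k$,
$\sigma_w=\sigma_{i_1}\circ\dots\circ\sigma_{i_k}$ and
$S_w=S_{i_1}\cdots S_{i_k}$. A \emph{covariant pair} $(\pi,S)$ on a Hilbert
space $\H$ consists of a nondegenerate $*$-representation $\pi$ of $\rC_0(X)$
and a row contraction $S=[S_1\ \dots\ S_n]$ such that
\[ \pi(f)S_i=S_i\,\pi(f\circ\sigma_i) \quad\text{for } f\in\rC_0(X),\ 1\le i\le n. \]
The polynomials $\sum\fs_wf_w$ with $f_w\in\rC_0(X)$ form an algebra
$\A_0(X,\sigma)$ under the product
$(\fs_vf)(\fs_wg)=\fs_{vw}(f\circ\sigma_w)g$. Each pair gives a representation
$\rho(\sum\fs_wf_w)=\sum S_w\pi(f_w)$. The \emph{tensor algebra}
$\A(X,\sigma)$ is the completion of $\A_0(X,\sigma)$ for the supremum of the
resulting matrix norms. (Degenerate $\pi$ add nothing, since by properness the
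essential subspace of $\pi$ reduces each $S_i$.) As a closed algebra it is
generated by the elements $f$ and $\fs_if$.

A pair is \emph{isometric} if $S_i^*S_j=\delta_{ij}I$. In that case covariance
gives
\begin{equation}\label{E:span}
 \ca(\rho(\A(X,\sigma)))=\ol{\spn}\{S_u\pi(f)S_v^* : u,v\in\Fn,\ f\in\rC_0(X)\},
\end{equation}
and the $S_i$ are multipliers of this C*-algebra. If moreover
$\sum S_iS_i^*=I$, we speak of a \emph{Cuntz pair}, and then
\begin{equation}\label{E:cuntz}
 \pi(f)=\sum_{i=1}^n S_i\,\pi(f\circ\sigma_i)S_i^* .
\end{equation}

A \emph{C*-cover} of an operator algebra $\A$ is a C*-algebra generated by a
completely isometric homomorphic image of $\A$. The \emph{C*-envelope}
$\cenv(\A)$ is the cover onto which every cover maps by a $*$-homomorphism
fixing $\A$. We quote one fact.

\smallskip\noindent
(D) \emph{If $\A$ is a subalgebra of a C*-algebra $\fC$ and $\rho$ is a
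completely contractive representation of $\A$ on $\H$, then there is a
$*$-representation $\theta$ of $\fC$ on a space $\K\supset\H$ with
$\rho(a)=P_\H\theta(a)|_\H$ for all $a\in\A$.}

\smallskip\noindent
Indeed, after a unit is adjoined, $\rho$ remains completely contractive by
Meyer's theorem \cite{Mey}. Arveson's extension theorem \cite{Arv} and
Stinespring's theorem then apply.

For $x\in X$, the \emph{orbit representation} $\lambda_x$ on $\ell^2(\Fn)$ comes
from the pair $\pi(f)\xi_v=f(\sigma_v(x))\xi_v$, $S_i\xi_v=\xi_{iv}$. Let
$a=\sum_{|w|\le d}\fs_wf_w$ be a square matrix over $\A_0(X,\sigma)$, so that the
$f_w$ are matrices over $\rC_0(X)$. We suppress ampliations from the notation.
Let $a^{[m]}$ be the block matrix, indexed by words of length at most $m$, with
entries
\[
 a^{[m]}_{u,v}=\begin{cases} f_w\circ\sigma_v &\text{if } u=wv \text{ with } |w|\le d,\\
 0&\text{otherwise.}\end{cases}
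\]
This is a continuous matrix function on $X$, and $a^{[m]}(x)$ is the compression
of $\lambda_x(a)$ to $\spn\{\xi_v:|v|\le m\}$.

\begin{lemma}\label{L:norm}
For every dense subset $D$ of $X$,
\[ \|a\|=\sup_m\|a^{[m]}\|_\infty=\sup_{x\in D}\|\lambda_x(a)\| . \]
\end{lemma}

\begin{proof}
By continuity, $\|a^{[m]}\|_\infty\le\sup_{x\in D}\|\lambda_x(a)\|\le\|a\|$. It
remains to show that $\|\rho(a)\|\le\sup_m\|a^{[m]}\|_\infty$ for every pair
$(\pi,S)$. Replacing $S$ by $rS$ and letting $r\uparrow1$, we may assume that
$\|S\|<1$. Covariance and its adjoint show that each $S_iS_i^*$ commutes with
$\pi$. Hence so does $\Delta=(I-\sum S_iS_i^*)^{1/2}$. The row
$K_m=[S_u\Delta]_{|u|\le m}$ satisfies
\[ K_mK_m^*=I-\sum_{|u|=m+1}S_uS_u^* , \]
so $\|K_m\|\le1$ and $K_mK_m^*\to I$ in norm. For $m\ge d$,
\begin{align*}
 K_m\pi(a^{[m]})K_m^*
 &=\sum_w\ \sum_{|v|\le m-|w|}S_wS_v\Delta\,\pi(f_w\circ\sigma_v)\Delta S_v^*\\
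 &=\sum_wS_w\pi(f_w)K_{m-|w|}K_{m-|w|}^* .
\end{align*}
The left side has norm at most $\|a^{[m]}\|_\infty$, and the right side tends
to $\rho(a)$.
\end{proof}

Proper maps are closed, so $U=X\setminus\bigcup_i\sigma_i(X)$ is open. Call an
isometric pair \emph{saturated} if the ranges of the $S_i$, together with
$\pi(\rC_0(U))\H$, span a dense subspace of $\H$. Every Cuntz pair is saturated.

\begin{lemma}\label{L:extend}
The representation $\rho$ of a saturated pair extends to a $*$-representation of
every C*-cover of $\A(X,\sigma)$. Hence if $\rho$ is also completely isometric,
then $\ca(\rho(\A(X,\sigma)))$ is the C*-envelope.
\end{lemma}

\begin{proof}
Let $\fC$ be a cover and take $\theta$ as in (D). We show that $\H$ reduces
$\theta$. On $\rC_0(X)$, the homomorphism $\theta$ is contractive and therefore
$*$-preserving. For $h\in\H$,
\[ \|\theta(f)h\|^2=\langle\pi(|f|^2)h,h\rangle=\|P_\H\theta(f)h\|^2 , \]
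so $\H$ reduces $\theta(\rC_0(X))$.

Let $(e_\lambda)$ be a positive contractive approximate unit for $\rC_0(X)$, and
let $R=[R_1\ \dots\ R_n]$ be a weak operator cluster point of the contractions
$[\theta(\fs_1e_\lambda)\ \dots\ \theta(\fs_ne_\lambda)]$. Then
\[
 R_i\theta(f)=\theta(\fs_if),\qquad P_\H R|_{\H^n}=S,\qquad
 \theta(g)R=0\ \text{ for } g\in\rC_0(U),
\]
the last because $g\circ\sigma_i=0$. Since $R$ is a contraction and $S$ is an
isometry, $R\eta=S\eta$ and $R^*S\eta=\eta$ for all $\eta\in\H^n$. Also $R^*$
vanishes on $\pi(\rC_0(U))\H$. By saturation, $R^*\H\subset\H^n$. Thus $\H$
reduces each $R_i$, hence each $\theta(\fs_if)$, and hence $\theta(\fC)$. The
restriction of $\theta$ to $\H$ is the required extension. The last assertion is
now the definition of the envelope.
\end{proof}

\section{The surjective case}

The system is \emph{surjective} if $U=\emptyset$. We recall the covering system
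of \cite{DR}, which makes sense for any $(X,\sigma)$. A \emph{tail} is a pair of
sequences $y=(i_0i_1\dots;\,x_0,x_1,\dots)$ with $\sigma_{i_k}(x_{k+1})=x_k$ for
all $k$. The tails form a closed subset $\tilde X$ of
$\{1,\dots,n\}^\bN\times X^\bN$. Put $p(y)=x_0$, let $\tau$ delete $i_0$ and
$x_0$, and let
\[ \tilde\sigma_i(y)=(i\,i_0i_1\dots;\,\sigma_i(x_0),x_0,x_1,\dots). \]
If $K\subset X$ is compact, then $p^{-1}(K)$ is closed in the compact set
$\{1,\dots,n\}^\bN\times\prod_k\bigcup_{|w|=k}\sigma_w^{-1}(K)$. So $p$ is
proper and $\tilde X$ is locally compact. The maps $\tilde\sigma_i$ are
homeomorphisms onto clopen sets which partition $\tilde X$, and they satisfy
$\tau\tilde\sigma_i=\mathrm{id}$ and $p\tilde\sigma_i=\sigma_ip$. If the system
is surjective, then $p$ is onto.

Suppose that $Y\subset\tilde X$ satisfies $Y=\bigcup_i\tilde\sigma_i(Y)$. On
$\ell^2(Y\times\bZ)$, the formulas
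\begin{equation}\label{E:model}
 \pi(g)\xi_{y,k}=g(y)\xi_{y,k},\qquad S_i\xi_{y,k}=\xi_{\tilde\sigma_i(y),k+1}
\end{equation}
define a Cuntz pair for $(\tilde X,\tilde\sigma)$. Taking $g=f\circ p$ gives a
Cuntz pair for $(X,\sigma)$. Denote the two representations by $\tilde\rho_Y$ and
$\rho_Y$.

\begin{lemma}\label{L:model}
If $Y$ is dense in $\tilde X$, then $\tilde\rho_Y$ is completely isometric. If
$p(Y)$ is dense in $X$, then $\rho_Y$ is completely isometric.
\end{lemma}

\begin{proof}
For $y\in Y$, the vectors $S_v\xi_{y,0}$ with $v\in\Fn$ are orthonormal. They
span an invariant subspace on which $\tilde\rho_Y$ acts as $\lambda_y$ and
$\rho_Y$ acts as $\lambda_{p(y)}$. Apply Lemma~\ref{L:norm}.
\end{proof}

The groupoid $G$ of $\tau$, in the sense of \cite{Dea}, is the union of the sets
\[ G_{u,v}=\{(\tilde\sigma_u(y),|u|-|v|,\tilde\sigma_v(y)):y\in\tilde X\},
 \qquad u,v\in\Fn, \]
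each a clopen copy of $\tilde X$, with product $(x,k,y)(y,l,z)=(x,k+l,z)$. The
algebra $\fA=\ca(\tilde X,\tau)$ is the completion of the convolution algebra
$\rC_c(G)$ in its largest C*-norm. It contains $\rC_0(\tilde X)$ as the
functions on $G_{\varnothing,\varnothing}$.

Let $\ft_i$ be the characteristic function of $G_{i,\varnothing}$. Acting on
$\rC_c(G)$ by convolution, these functions satisfy
\[ \ft_i^*\ft_j=\delta_{ij},\qquad \sum\ft_i\ft_i^*=1,\qquad
 g\,\ft_i=\ft_i(g\circ\tilde\sigma_i). \]
By the first two relations they extend to isometric multipliers of $\fA$. For
$g\in\rC_c(\tilde X)$, the product $\ft_ug\ft_v^*$ is the copy of $g$ on
$G_{u,v}$, so these products span $\rC_c(G)$. The regular representation
\[ b\,\xi_{z,l}=\sum_{(y,k,z)\in G}b(y,k,z)\,\xi_{y,k+l},\qquad b\in\rC_c(G), \]
of $\fA$ on $\ell^2(\tilde X\times\bZ)$ sends $g$ and $\ft_i$ to the operators
\eqref{E:model} with $Y=\tilde X$.

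\begin{theorem}\label{T:groupoid}
Let $(X,\sigma)$ be surjective. Then
\begin{enumerate}[\upshape(i)]
\item the map $\fs_wf\mapsto\fs_w(f\circ p)$ embeds $\A(X,\sigma)$ completely
isometrically in $\A(\tilde X,\tilde\sigma)$;
\item $\cenv(\A(X,\sigma))=\cenv(\A(\tilde X,\tilde\sigma))=\ca(\tilde X,\tau)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Represent $\fA$ faithfully and nondegenerately. The formulas
$\tilde\jmath(\fs_wg)=\ft_wg$ and $j(\fs_wf)=\ft_w(f\circ p)$ come from Cuntz
pairs, so they define completely contractive homomorphisms of the two tensor
algebras into $\fA$. Followed by the regular representation, they become
$\tilde\rho_{\tilde X}$ and $\rho_{\tilde X}$. By Lemma~\ref{L:model}, both are
completely isometric. The range of $j$ lies in that of $\tilde\jmath$, and (i)
follows.

For (ii), by Lemma~\ref{L:extend} it suffices to show that the C*-algebra $\fC$
generated by the range of $j$ is all of $\fA$. It contains the functions
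$\ft_w(f\circ p)\ft_w^*$. At a tail $y$, such a function takes the value
$f(x_{|w|})$ if $i_0i_1\dots$ begins with $w$, and $0$ otherwise. These functions
separate tails and have no common zero. By the Stone--Weierstrass theorem, $\fC$
contains $\rC_0(\tilde X)$. As the $\ft_i$ are multipliers of $\fC$, it contains
every $\ft_ug\ft_v^*$.
\end{proof}

We turn to the crossed product. The $\ft_u\ft_v^*$ with $|u|=|v|=k$ are matrix
units, and
\[ \fB_k=\spn\{\ft_ug\ft_v^*:|u|=|v|=k,\ g\in\rC_0(\tilde X)\}
 \cong M_{n^k}(\rC_0(\tilde X)). \]
These algebras increase, by \eqref{E:cuntz}. Let $\fB$ be the closure of their
union. The isometry $V=n^{-1/2}\sum\ft_i$ defines an injective endomorphism
$\alpha(b)=VbV^*$ of $\fB$.

To say that $\fA=\fB\rtimes_\alpha\bN$ means two things \cite{Sta,DR}. First,
$\fB$ and $V\fB$ generate $\fA$. Second, whenever $\theta$ is a
$*$-representation of $\fB$ and $W$ is an isometry with
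$W\theta(b)W^*=\theta(\alpha(b))$, there is a $*$-representation $\Theta$ of
$\fA$ with $\Theta(b)=\theta(b)$ and $\Theta(Vb)=W\theta(b)$ for $b\in\fB$. Here
one may assume that $\theta$ is nondegenerate, since its essential subspace is
invariant for $W$.

\begin{theorem}\label{T:endo}
If $(X,\sigma)$ is surjective, then
$\cenv(\A(X,\sigma))=\fB\rtimes_\alpha\bN$.
\end{theorem}

\begin{proof}
Generation follows from $\ft_ig_1g_2=(\ft_ig_1V^*)(Vg_2)$, where
$g_1,g_2\in\rC_0(\tilde X)$ and $\ft_ig_1V^*\in\fB_1$.

Let $(\theta,W)$ be given, with $\theta$ nondegenerate, and extend $\theta$ to
the multipliers of $\fB$. These include $VV^*$ and $q_i=\ft_iV^*$. An approximate
unit $(e_\lambda)$ of $\rC_0(\tilde X)$ is one for $\fA$, so
$\alpha(e_\lambda)b\to VV^*b$ for $b\in\fB$. Hence $WW^*=\theta(VV^*)$. Put
$W_i=\theta(q_i)W$. Since $q_i^*q_j=\delta_{ij}VV^*$ and $q_iV=\ft_i$, we get
\[
 W_i^*W_j=\delta_{ij}I,\qquad \sum W_iW_i^*=I,\qquad
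 W_i\theta(b)W_j^*=\theta(\ft_ib\ft_j^*)\ \text{ for } b\in\fB.
\]
The last identity and \eqref{E:cuntz} give
$\theta(g)=\sum_jW_j\theta(g\circ\tilde\sigma_j)W_j^*$, and therefore
$\theta(g)W_i=W_i\theta(g\circ\tilde\sigma_i)$. So we have a Cuntz pair for
$(\tilde X,\tilde\sigma)$. By Lemma~\ref{L:extend}, there is a
$*$-representation $\Theta$ of $\fA$ with
$\Theta(\ft_ug\ft_v^*)=W_u\theta(g)W_v^*$. When $|u|=|v|$, the right side equals
$\theta(\ft_ug\ft_v^*)$, so $\Theta$ extends $\theta$. Finally,
\[ \Theta(Vb)=n^{-1/2}\sum W_i\theta(b)=\theta(VV^*)W\theta(b)=W\theta(b). \qedhere \]
\end{proof}

\section{The non-surjective case: adding a tail}

Now suppose that $U\neq\emptyset$. View $\Fn$ inside the free group, write $c$
for the letter $1$, and let
\[ T=\{wc^{-k}: k\ge1,\ w\in\Fn \text{ does not end in } c\}. \]
Inspection of reduced words shows three things. If $\gamma\in T$ and $i$ is a
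letter, then $i\gamma\in T$, except that $cc^{-1}=\varnothing$. Every element of
$T$ equals $i\gamma$ for exactly one letter $i$ and one $\gamma\in T$. For
$u\in\Fn$ and $\gamma\in T$, we have $u\gamma\in\Fn$ only when $\gamma=c^{-k}$
and $u=u'c^k$ for some $k\ge1$ and $u'\in\Fn$.

Give $T$ the discrete topology, let $X^T=X\sqcup(\ol U\times T)$, and extend the
maps by
\[
 \sigma_i^T(x,\gamma)=\begin{cases}(x,i\gamma)&\text{if } i\gamma\in T,\\
 x&\text{if } i\gamma=\varnothing.\end{cases}
\]
The extended maps are continuous. They are proper because $\ol U$ is closed in
$X$, and the system $(X^T,\sigma^T)$ is surjective. Extend functions in
$\rC_0(X)$ by zero to $X^T$.

\begin{theorem}\label{T:tail}
With this notation,
\begin{enumerate}[\upshape(i)]
\item $\A(X,\sigma)$ embeds completely isometrically in $\A(X^T,\sigma^T)$, as
the range of a completely contractive projection;
\item $\cenv(\A(X,\sigma))$ is a full corner of $\cenv(\A(X^T,\sigma^T))$.
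\end{enumerate}
\end{theorem}

\begin{proof}
The set $Z=X\cup(U\times T)$ is dense in $X^T$ and satisfies
$Z=\bigcup_i\sigma_i^T(Z)$. Let $Y$ be the set of tails of $X^T$ all of whose
points lie in $Z$. Then $p(Y)=Z$, and $Y$ carries the Cuntz pair \eqref{E:model}
on $\H=\ell^2(Y\times\bZ)$. By Lemmas \ref{L:model} and \ref{L:extend}, we may
identify $\A(X^T,\sigma^T)$ with its image under $\rho_Y$, and its envelope with
the C*-algebra $\fA$ that this image generates. We write $f$ for
$\pi(f\circ p)$.

Let $P$ be the projection onto the span of the $\xi_{y,k}$ with $p(y)\in X$. It
is a multiplier of $\fA$, because
$PS_uf=S_u(\chi_X\circ\sigma_u^T)f$. The subspace $P\H$ is invariant for the
$S_i$, and restriction to it gives an isometric pair for $(X,\sigma)$. This pair
is completely isometric, since the vectors $\xi_{y,0}$ generate copies of all
the $\lambda_x$, $x\in X$. For $f\in\rC_0(X)$ we have $S_wf=PS_wfP$, so we obtain
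the embedding in (i). The projection is $A\mapsto AP$.

The restricted pair is saturated. Indeed, let $p(y)\in X$ and write
$\xi_{y,k}=S_i\xi_{\tau(y),k-1}$. Either $p(\tau(y))\in X$, and then
$\xi_{y,k}\in S_iP\H$; or $p(\tau(y))\in U\times\{c^{-1}\}$, and then
$p(y)\in U$. By Lemma~\ref{L:extend} and \eqref{E:span},
\[ \fD=\ol{\spn}\{S_ufS_v^*: u,v\in\Fn,\ f\in\rC_0(X)\}\subset P\fA P \]
is the envelope of $\A(X,\sigma)$.

For $h\in\rC_0(\ol U)$ and $\gamma\in T$, let $h_\gamma$ be the copy of $h$ on
$\ol U\times\{\gamma\}$. These functions and $\rC_0(X)$ span a dense subspace of
$\rC_0(X^T)$. By \eqref{E:cuntz}, $h_{i\gamma}=S_ih_\gamma S_i^*$ whenever
$\gamma,i\gamma\in T$. Extend $h$ to $f\in\rC_0(X)$ by Tietze's theorem. Then
$f\circ\sigma_i^T=f\circ\sigma_i+\delta_{ic}h_{c^{-1}}$, so \eqref{E:cuntz} also
gives, for every $k\ge1$,
\begin{equation}\label{E:defect}
 S_c^kh_{c^{-k}}S_c^{*k}=S_ch_{c^{-1}}S_c^*
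 =f-\sum_{i=1}^nS_i(f\circ\sigma_i)S_i^*\in\fD .
\end{equation}

Now $PS_uh_\gamma=0$ unless $u\gamma\in\Fn$. So $PS_uh_\gamma S_v^*P$ vanishes
unless $\gamma=c^{-k}$, $u=u'c^k$ and $v=v'c^k$. In that case it lies in
$S_{u'}\fD S_{v'}^*\subset\fD$ by \eqref{E:defect}. Hence $P\fA P=\fD$ by
\eqref{E:span}.

The ideal of $\fA$ generated by $\fD$ contains $\rC_0(X)$. By \eqref{E:defect} it
contains each $h_{c^{-k}}$, and hence each
$h_{wc^{-k}}=S_wh_{c^{-k}}S_w^*$. So it contains $\rC_0(X^T)$ and equals $\fA$.
The corner is therefore full.
\end{proof}

\begin{remark}\label{R:wrong}
The tail in \cite[Theorem~4.1]{DR} is $\ol U\times\{-1,-2,\dots\}$, with all $n$
maps acting on it by the same shift. Here is a quick way to see the error found
in \cite{KaKa}. Take $X=\{0,1\}$ and $\sigma_1=\sigma_2\equiv0$. As
$\chi_{\{1\}}S_i=0$, formula \eqref{E:span} shows that $e=\chi_{\{1\}}$ satisfies
$e\fD e=\mathbb{C}e$. Let $\fA'$ be the envelope of the system extended by that
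tail. For $j=1,2$, let $Y_j$ consist of its tails whose letters are eventually
$j$. By Lemmas \ref{L:model} and \ref{L:extend}, the regular representation of
$\fA'$ is faithful on each $\ell^2(Y_j\times\bZ)$. These two representations are
disjoint, since they are already disjoint on the functions on the space of
tails. If $\fA'$ had a nonzero projection $e'$ with $e'\fA'e'=\mathbb{C}e'$, both
would contain the GNS representation of the corresponding state. So $\fD$ is not
isomorphic to any corner of $\fA'$.
\end{remark}

\section{Simplicity}\label{S:simple}

\begin{definition}
A compact system $(X,\sigma)$ is \emph{minimal} if the only nonempty closed set
$F$ with $\sigma_i(F)\subset F$ for all $i$ is $X$ itself. Equivalently, every
orbit $\{\sigma_w(x):w\in\Fn\}$ is dense.
\end{definition}

A minimal system is surjective, because $\bigcup_i\sigma_i(X)$ is closed and
invariant.

\begin{lemma}\label{L:minimal}
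Let $(X,\sigma)$ be compact and minimal, with $n\ge2$. Then the representation
$\rho$ of any isometric pair $(\pi,S)$ on a nonzero Hilbert space is completely
isometric.
\end{lemma}

\begin{proof}
Choose $x_0\in X$ at which the proper ideal $\ker\pi$ vanishes. Then
$\|\pi(g)\|\ge\|g(x_0)\|$ for every continuous matrix function $g$. Fix a matrix
$a=\sum_{|w|\le d}\fs_wf_w$ over $\A_0(X,\sigma)$ and an integer $m$, and put
$N=m+d$. Let $b$ be any word, and let $z=b\,1^N2$, where $1^N$ denotes the letter
$1$ repeated $N$ times.

If $u\ne v$ and $|u|\le|v|\le N$, then $uz$ is not an initial segment of $vz$.
This is clear when $|u|=|v|$. When $|u|<|v|$, the last letter of $uz$ is $2$,
while the letter of $vz$ in that position belongs to the block $1^N$. So the
isometries $S_{uz}$ with $|u|\le N$ have orthogonal ranges. In particular
$R=[S_{uz}]_{|u|\le m}$ is an isometry, and the $(u,v)$ entry of $R^*\rho(a)R$
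is
\[ \sum_wS_{uz}^*S_{wvz}\,\pi(f_w\circ\sigma_v\circ\sigma_z)
 =\pi(a^{[m]}_{u,v}\circ\sigma_z). \]
Therefore $\|\rho(a)\|\ge\|a^{[m]}(\sigma_z(x_0))\|$. As $b$ varies,
$\sigma_z(x_0)$ runs through the orbit of $\sigma_{1^N2}(x_0)$, which is dense.
So $\|\rho(a)\|\ge\|a^{[m]}\|_\infty$ for every $m$, and Lemma~\ref{L:norm}
finishes the proof.
\end{proof}

\begin{theorem}\label{T:simple}
For a compact system with $n\ge2$, the algebra $\cenv(\A(X,\sigma))$ is simple
exactly when $(X,\sigma)$ is minimal.
\end{theorem}

\begin{proof}
Suppose that the system is minimal. By Theorem~\ref{T:groupoid}, the envelope
$\fA$ is unital and is generated by a Cuntz pair. Let $\theta$ be a unital
$*$-representation of $\fA$ on a nonzero space. It is completely isometric on
$\A(X,\sigma)$ by Lemma~\ref{L:minimal}, so $\theta(\fA)$ is a C*-cover. The
canonical map of this cover onto $\fA$ is a left inverse for $\theta$. Thus every
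such $\theta$ is faithful, and $\fA$ is simple.

Suppose that the system is not minimal. By compactness and Zorn's lemma, there
is a minimal nonempty closed invariant set $F\neq X$, and then
$F=\bigcup_i\sigma_i(F)$. The set $Y$ of tails with all points in $F$ is
nonempty and carries the Cuntz pair \eqref{E:model}. By Lemma~\ref{L:extend},
$\rho_Y$ extends to a nonzero $*$-representation of the envelope. It annihilates
$\rC_0(X\setminus F)\neq0$, so the envelope is not simple.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arv} W. Arveson, \emph{Subalgebras of C*-algebras}, Acta Math.
\textbf{123} (1969), 141--224.

\bibitem{C} J. Cuntz, \emph{Simple C*-algebras generated by isometries}, Comm.
Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{DK} K.R. Davidson and E.G. Katsoulis, \emph{Operator algebras for
multivariable dynamics}, Mem. Amer. Math. Soc. \textbf{209} (2011);
arXiv:math/0701514.

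\bibitem{DR} K.R. Davidson and J. Roydor, \emph{C*-envelopes of tensor algebras
for multivariable dynamics}, arXiv:0812.0096 (2008). References are to this
version. We understand that a corrigendum to the journal version has appeared,
but have not consulted it.

\bibitem{Dea} V. Deaconu, \emph{Groupoids associated with endomorphisms}, Trans.
Amer. Math. Soc. \textbf{347} (1995), 1779--1786.

\bibitem{DKM} V. Deaconu, A. Kumjian and P. Muhly, \emph{Cohomology of
topological graphs and Cuntz--Pimsner algebras}, J. Operator Theory \textbf{46}
(2001), 251--264.

\bibitem{DS} A. Dor-On and G. Salomon, \emph{Full Cuntz--Krieger dilations via
non-commutative boundaries}, arXiv:1702.04308.

\bibitem{DM} M. Dritschel and S. McCullough, \emph{Boundary representations for
families of representations of operator algebras and spaces}, J. Operator Theory
\textbf{54} (2005), 159--167.

\bibitem{KaKa} E.T.A. Kakariadis and E.G. Katsoulis, \emph{Contributions to the
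theory of C*-correspondences with applications to multivariable dynamics},
Trans. Amer. Math. Soc. \textbf{364} (2012); arXiv:1101.1482.

\bibitem{KaKa2} E.T.A. Kakariadis and E.G. Katsoulis, \emph{Operator algebras
and C*-correspondences: a survey}, arXiv:1210.6067.

\bibitem{KK} E.G. Katsoulis and D.W. Kribs, \emph{Tensor algebras of
C*-correspondences and their C*-envelopes}, J. Funct. Anal. \textbf{234} (2006),
226--233.

\bibitem{KR} E.G. Katsoulis and C. Ramsey, \emph{The non-selfadjoint approach to
the Hao--Ng isomorphism}, arXiv:1807.11425.

\bibitem{Mey} R. Meyer, \emph{Adjoining a unit to an operator algebra}, J.
Operator Theory \textbf{46} (2001), 281--288.

\bibitem{MS} P.S. Muhly and B. Solel, \emph{Tensor algebras over
C*-correspondences: representations, dilations, and C*-envelopes}, J. Funct.
Anal. \textbf{158} (1998), 389--457.

\bibitem{Pa} W. Paschke, \emph{The crossed product of a C*-algebra by an
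endomorphism}, Proc. Amer. Math. Soc. \textbf{80} (1980), 113--118.

\bibitem{Pet} J.R. Peters, \emph{The C*-envelope of a semicrossed product and
nest representations}, preprint, 2008.

\bibitem{Pop} G. Popescu, \emph{Poisson transforms on some C*-algebras generated
by isometries}, J. Funct. Anal. \textbf{161} (1999), 27--61.

\bibitem{Sch} J. Schweizer, \emph{Dilations of C*-correspondences and the
simplicity of Cuntz--Pimsner algebras}, J. Funct. Anal. \textbf{180} (2001),
404--425.

\bibitem{Sta} P.J. Stacey, \emph{Crossed products of C*-algebras by
$*$-endomorphisms}, J. Austral. Math. Soc. Ser. A \textbf{54} (1993), 204--212.

\end{thebibliography}

\end{document}
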